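\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ho}{\hat\omega}
\newcommand{\sol}{\omega_{sol}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\begin{center}
{\bf\Large Exponential convergence of the conical Ricci flow\\[3pt]
on surfaces to a soliton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Phong, Song, Sturm and Wang identified the Gromov--Hausdorff limit of the Ricci
flow on an unstable sphere with cone angles less than $2\pi$ as a specific
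shrinking soliton. We show that the convergence is exponential, uniformly up to
the cone points, and we find the exact rate at which these points collide and
the shape they form. We also allow angles larger than $2\pi$. On the sphere the
result holds for real weights with $\beta_k>\sum_{j<k}|\beta_j|$ and
$\sum_{j<k}\beta_j\geq0$. In any genus, for a range of supercritical angles which
contains these cases, every solution converges either to a metric of constant
curvature or exponentially to the soliton.
\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemann surface and $\beta=\sum_{j=1}^k\beta_j[p_j]$ a divisor
with real weights $\beta_j<1$, which may be negative. Put
$$
\alpha_j=1-\beta_j,\qquad \chi=\chi(M)-\sum_{j=1}^k\beta_j,\qquad
M^\circ=M\setminus\{p_1,\dots,p_k\}.
$$
We write $dd^c=\frac{i}{2\pi}\pl\bar\pl$ and $\om_E=\frac{i}{2\pi}dz\wedge d\bar z$, and
we identify a conformal metric with its area form $\om=v\,\om_E$. Its curvature and
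Laplacian are normalized by $R\,\om=-dd^c\log v$ and $(\Delta f)\,\om=dd^cf$, and
$|\pl f|^2=|f_z|^2/v$. A cone metric on $(M,\beta)$ is a smooth metric on $M^\circ$
such that $\log(|z|^{2\beta_j}v)$ is bounded in a coordinate centered at $p_j$. Its
angle there is $2\pi\alpha_j$.

For $\chi>0$ the normalized Ricci flow is
\begin{equation}\label{flow}
\pl_t\om=(1-R)\,\om,\qquad \int_M\om=\chi .
\end{equation}
By a \emph{solution} we mean a family of cone metrics which is smooth on
$M^\circ\times[0,\infty)$, satisfies (\ref{flow}), and has $R$ bounded on bounded time
intervals. By Yin \cite[Theorems 1.1 and 1.2]{Y}, the flow exists for all time, for
all angles, provided the initial conformal factor and its Laplacian lie in his
weighted $C^{2,\alpha}$ space and have finite energy. It is a solution in our sense
after an arbitrarily small shift of time. This covers the regular initial metrics of
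\cite{PSSW1,PSSW2}, where the flow is written as $\frac2\chi\,\om(\frac\chi2t)$.

Suppose that $M=S^2$ and $0<\beta_1\leq\dots\leq\beta_k$, and let
$\beta_k'=\sum_{j<k}\beta_j$. Convergence to constant curvature is due to Mazzeo,
Rubinstein and Sesum \cite{MRS} if $\beta_k<\beta_k'$, and to Phong, Song, Sturm and
Wang \cite{PSSW1} if $\beta_k=\beta_k'$. In the unstable case $\beta_k>\beta_k'$, the
latter authors proved in \cite{PSSW1,PSSW2} that the flow tends to the soliton with
weights $\beta_k,\beta_k'$, in the Gromov--Hausdorff sense and smoothly away from the
poles modulo diffeomorphisms. Angles at most $\pi$ are also treated in \cite{Ra}.
The theorem of \cite{PSSW2} gives no rate and does not describe the region where the
points collide. Its proof rests on Perelman's monotonicity formula, which is
established in \cite{PSSW1} for positive weights.

Return to general $(M,\beta)$. We single out the point $p_k$, set
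$a=\alpha_k$ and $b=\chi-a$, and assume throughout that
\begin{equation}\label{A}
a<b\leq1 .
\end{equation}
On the sphere $b=1-\beta_k'$, so (\ref{A}) reads $0\leq\beta_k'<\beta_k$. Our
description of the flow uses two metrics.

The first is the soliton. Define $\ka>0$, a function $\Theta$, and an increasing
diffeomorphism $x:\RR\to(-b,a)$ by
$$
\int_{-b}^aye^{\ka y}dy=0,\qquad
\Theta(y)=-e^{-\ka y}\int_{-b}^y\tau e^{\ka\tau}d\tau,\qquad
x'=\Theta(x),\quad x(0)=0 .
$$
With $s=\log|z|^2$, let $\om^*_r=x'(s-r)|z|^{-2}\om_E$ on $\CC^*$. Then
$\om^*_{\ka t}$ solves (\ref{flow}), and $\sol=\om^*_0$ is the shrinking soliton
with angle $2\pi b$ at $0$ and $2\pi a$ at $\infty$. Denote its curvature by
$\rho(s)$. The linearization of the flow at $\sol$ is
$$
\cL=\Delta_{\sol}+\ka\,\pl_s+\rho .
$$
This operator is self-adjoint on $L^2(e^{\ka x}\sol)$, with form domain
$W^{1,2}(S^2)$ and discrete spectrum. Let $-\Lambda$ be its largest negative
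eigenvalue, and put $\delta_0=\min(b\ka,\Lambda)$.

The second is the complete flat conformal metric $\Om$ on $X=M\setminus\{p_k\}$ with
weights $\beta_j$ at $p_j$ for $j<k$ and weight $1+b$ at $p_k$. It exists because
these weights add up to $\chi(M)$. On the sphere with $p_k=\infty$, it is a multiple
of $\prod_{j<k}|z-p_j|^{-2\beta_j}\om_E$. After scaling $\Om$, we can choose a
coordinate $z$ which maps a punctured neighborhood of $p_k$ onto $\{|z|>1/2\}$ and
in which
$$
\Om=e^{\psi}|z|^{2b-2}\om_E,\qquad \psi\ \hbox{harmonic},\quad \psi=O(1/|z|),
\qquad \psi=0\ \hbox{ if } b<1 .
$$
(If $b<1$ and $e^\psi=|F|^2$ with $F$ holomorphic, replace $z^b$ by the termwise
primitive of $bz^{b-1}F$.) Extend $s=\log|z|^2$ from $\{|z|\geq1\}$ to a smooth
function on $X$ which is constant outside $\{|z|>3/4\}$. The two metrics are then
joined by the formula
$$
\ho_r=x'(s-r)\,e^{-bs}\,\Om ,
$$
which defines a cone metric on $(M,\beta)$. We say that a solution \emph{converges
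exponentially to the soliton} if there is $c\in\RR$ such that
\begin{equation}\label{main}
\sup_{M^\circ}\Big|\log\frac{\om(t)}{\ho_{\ka t+c}}\Big|\leq C_\delta\,e^{-\delta t}
\qquad\hbox{for every }\delta<\delta_0 .
\end{equation}

\begin{theorem}\label{T1}
Let $M=S^2$, and suppose that $\beta_k>\sum_{j<k}|\beta_j|$ and $\beta_k'\geq0$. Then
every solution converges exponentially to the soliton, whose weights are $\beta_k$
and $\beta_k'$.
\end{theorem}

\begin{theorem}\label{T2}
Let $M$ have any genus, and assume (\ref{A}).
\begin{enumerate}
\item There is $\eps_0>0$ such that every solution with $\om(0)\leq\eps_0\Om$
converges exponentially to the soliton.
\item Assume also that $\chi<2\alpha_j$ for all $j<k$. Then every solution either
converges exponentially to the soliton, or satisfies
$\sup|\log(\om(t)/\om_\infty)|\to0$ for a cone metric $\om_\infty$ on $(M,\beta)$
with $R=1$.
\end{enumerate}
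\end{theorem}

\begin{corollary}\label{C1}
Whenever (\ref{main}) holds, so do the following statements.
\begin{enumerate}
\item The Gromov--Hausdorff distance from $(M,\om(t))$ to $(S^2,\sol)$ decays
exponentially.
\item The pull-back of $\om(t)$ by $z\mapsto e^{(\ka t+c)/2}z$ is
$\sol+O(e^{-\delta t})$ in $C^m(K)$, for all $\delta<\delta_0$, all $m$ and all compact
$K\subset\CC^*$.
\item For some $c_0>0$, we have $e^{b\ka t}\om(t)/\Om\to c_0^2$ locally uniformly on
$X$. In particular,
$$
d_{\om(t)}(p_i,p_j)=(c_0+o(1))\,e^{-b\ka t/2}\,d_\Om(p_i,p_j)\qquad(i,j<k).
$$
\end{enumerate}
\end{corollary}

Remark: For positive weights, the hypothesis of Theorem \ref{T1} is exactly
instability. Thus the theorem of \cite{PSSW2} is a consequence, and we do not use it.

Remark: Regular metrics of area $\chi$ with $\om(0)\leq\frac12\eps_0\Om$ always exist.
One takes a small multiple of $\Om$ on a large compact set and closes it off with a
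flat cone at $p_k$. A small shift of time is harmless, since $e^{-t}\sup(\om(t)/\Om)$
is nonincreasing by the maximum principle. This gives two phenomena which do not
occur for positive weights. On a torus with weights $(-\frac32,\frac34)$ the limit
can be a sphere, the handle shrinking to a point. On a sphere with weights
$(-0.3,\,0.6,\,0.7)$ either of the last two points can serve as $p_k$, so the limit
soliton depends on the initial metric.

Remark: We do not treat $b>1$, where our proof of the Poincar\'e inequality
(Lemma \ref{poincare}) breaks down. The collision rate in Corollary \ref{C1} is
exact, but we do not claim that $\delta_0$ is optimal.

In place of Perelman's entropy we compare concentrations of area. This method comes
from symmetrization theory; see Talenti \cite{Ta} and, for fast diffusion,
V\'azquez \cite{V}. A related comparison of isoperimetric profiles is due to Andrews
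and Bryan \cite{AB}, and self-similar extinction of radial solutions in the plane was
studied by Hsu \cite{Hs}. The main step here is to apply the method to two flat
metrics, one for each pole of the soliton, with a barrier which absorbs the
topology and the remaining cone points at the cost of a bounded delay. We also use
the $H$-functional \cite{He}, a weighted Poincar\'e inequality going back to Futaki
\cite{F} (see \cite{B} for singular weights), an argument of Brezis and Merle
\cite{BM}, and Simon's convergence method \cite{S}.

\section{The proof}

We write $f\asymp g$ if $f/g$ lies between two positive constants. Taking a fixed
cut-off function of $n^{-1}\log|z|$ near each cone point, we get
$\zeta_n\in C_c^\infty(M^\circ)$ with $\zeta_n\nearrow1$ and
$\int|\pl\zeta_n|^2\om+\int|dd^c\zeta_n|\to0$. These justify the integrations by
parts below, all of which involve bounded functions.

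Along the flow $(\pl_t-\Delta)(e^tR)=e^tR^2$. The maximum principle applies to
bounded functions on $M^\circ$, as one sees by adding a small multiple of a function
with logarithmic poles at the $p_j$ and bounded Laplacian. Hence
\begin{equation}\label{Rlow}
R\geq-Ce^{-t},\qquad \pl_t\om\leq C\om .
\end{equation}

\head{The flat metric.} For a relatively compact open set $D$ with piecewise smooth
boundary, let $I(D)=|\pl D|^2/(4\pi\Om(D))$. Huber's inequality \cite{Hu} says that
$I(D)\geq1-\sum\max(\gamma_j,0)$ for the metric $\prod|z-z_j|^{-2\gamma_j}\om_E$ on
$\CC$. (It is stated for simply connected domains; in general, fill in the holes and
sum over components.) In particular $I\geq\min(1,\alpha)$ on a flat cone of angle
$2\pi\alpha$. Equivalently, $\sqrt{4\pi\min(1,\alpha)}\,\|f\|_2\leq\|\nabla f\|_1$
there, for compactly supported $f$. On $(X,\Om)$ we claim:

(I1) If $0<\ell<\min(b,\alpha_1,\dots,\alpha_{k-1})$, there are a compact set
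$K\subset X$ and $\eta>0$ such that $I(D)\geq\ell$ whenever $\Om(D\cap K)\leq\eta$.

(I2) There is $\ell_0\in(0,b)$ such that
$I(D)\geq\max(\ell_0,\,b-C\,\Om(D)^{-1/4})$ for all $D$.

Take $\ell'$ slightly larger than $\ell$. Cover $X$ by an end $\{|z|>r\}$, with $r$
large, and finitely many flat or conical discs. Apply the Sobolev inequalities of the
cones to the pieces of $1_D$ under a partition of unity. This gives
$$
\sqrt{4\pi\ell'\,\Om(D)}\leq|\pl D|+C\,\Om(D\cap K)
$$
with $K$ compact. Now (I1) follows from $\Om(D\cap K)\leq\sqrt{\eta\,\Om(D)}$.

Next let $\varphi\geq0$ be smooth, compactly supported in $X$, and equal to $1$ near
$K$ and near the cone points. Then $\varphi\,\Om$ has a bounded primitive. Indeed, take
the radial primitive near each cone point and a suitable multiple of $d\arg z$ near
$p_k$; what remains has compact support in $M^\circ$ and integral zero. By Stokes'
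theorem $\Om(D\cap K)\leq C|\pl D|$, and so $I\geq\ell_0$. Finally, if
$A=\Om(D)\geq1$, intersect $D$ with $\{|z|>A^{1/(4b)}\}$. This removes area at most
$CA^{1/2}$ and adds length at most $CA^{1/4}$, and $|\psi|\leq CA^{-1/4}$ on this end.
The inequality for the cone of angle $2\pi b$ completes the proof of (I2).

\head{The model metrics.} The equation $\Theta'+\ka\Theta=-y$ gives
\begin{equation}\label{ode}
\frac{x''}{x'}=\Theta'(x)=-x-\ka x',\qquad
\rho=-\Theta''(x)=1+\ka\frac{x''}{x'}=Ce^{-\ka x}>0 .
\end{equation}
Thus $x''/x'$ decreases strictly from $b$ to $-a$, and
$x'\asymp\min(e^{bs},e^{-as})$. As $s\to-\infty$, the function $\log x'-bs$ converges
and its first two derivatives are $O(e^{bs})$. Let $U=\{|z|\geq1\}\cup\{p_k\}$, and
give $U$ the flat cone metric $\Om'=|z|^{-2a-2}\om_E$ of angle $2\pi a$. For $r\geq0$
we have
\begin{equation}\label{model}
\ho_r\asymp e^{-br}\Om\ \hbox{ on }\{s\leq r+1\}\cup(M\setminus U),\qquad
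\ho_r\asymp e^{ar}\Om'\ \hbox{ on }U\cap\{s\geq r\}.
\end{equation}
By \emph{dilating at $r$} we mean pulling back by $z\mapsto e^{r/2}z$. Dilated at
$r$, the metric $\ho_r$ tends to $\sol$ in $C^\infty_{loc}(\CC^*)$ as $r\to\infty$,
with no loss of area. Hence uniformly bounded functions whose dilates converge almost
everywhere have convergent integrals.

Let $\hat R_r$ be the curvature of $\ho_r$. On $U$ it equals $e^{-\psi}\rho(s-r)$. On
$M\setminus U$, which has area $O(e^{-br})$, it is bounded uniformly in $r$, by the
estimate on $\log x'-bs$. So for $1<p<2$,
\begin{equation}\label{error}
\|\hat R_r-\rho(s-r)\|_{L^p(\ho_r)}+\Big|\int\ho_r-\chi\Big|\leq
\begin{cases}Ce^{-br/p}&\hbox{if }b<1,\\ Ce^{-r/2}&\hbox{if }b=1.\end{cases}
\end{equation}
By (I2), (\ref{model}) and a cut-off function of $s-r$, the metrics $\ho_r$ satisfy,
uniformly in $r$,
\begin{equation}\label{sob}
\|f\|_2\leq S(\|\nabla f\|_1+\|f\|_1).
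\end{equation}

We use Moser's estimate in the following standard form. Let $\om(t)$, $0\leq t\leq1$,
be cone metrics of area at most $S$ which satisfy (\ref{sob}) and
$\pl_t\om\leq S\om$. Let $f$ be bounded, with $|(\pl_t-\Delta)f|\leq S|f|+F$ on
$M^\circ$ and $\|F(t)\|_p\leq\eps$ for some $p>1$. Then, with $C=C(S,p)$,
\begin{equation}\label{moser}
\sup_{0\leq t\leq1}\|f(t)\|_\infty\leq C(\|f(0)\|_\infty+\eps),\qquad
\|f(1)\|_\infty\leq C(\|f(0)\|_2+\eps).
\end{equation}
If $f\geq0$, the upper bound on $(\pl_t-\Delta)f$ suffices. Indeed,
$\bar f=|f|+\eps$ is a subsolution with potential $S+F/\eps$ bounded in $L^p$. So
(\ref{sob}) gives
$\frac d{dt}\int\bar f^q\om+C^{-1}\int|\nabla\bar f^{q/2}|^2\om\leq Cq^C\int\bar f^q\om$
for $q\geq2$, and the usual iteration applies.

\head{Three lemmas.} Let $u=\om/\Om$. The theorems rest on the following statements,
which are proved at the end of the section.

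\begin{lemma}\label{upper}
\begin{enumerate}
\item There is $\eps_0>0$ such that $u(0)\leq\eps_0$ implies
$\om(t)\leq C\ho_{\ka t}$ for all $t\geq0$.
\item Suppose that $\chi<2\alpha_j$ for $j<k$. Then $u$ is bounded on
$X\times[0,\infty)$. If moreover there are times $t_i$ with $\int_K\om(t_i)\to0$ for
every compact $K\subset X$, then $\inf_t\sup_Xu(t)=0$.
\item Under the hypotheses of Theorem \ref{T1}, $\sup_Xu(t)\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{liouville}
Let $\om(t)$ be smooth and satisfy (\ref{flow}) on $\CC^*\times\RR$, with
$\om(t)\asymp\om^*_{\ka t}$ uniformly in space and time. Then
$\om(t)=\om^*_{\ka t+c}$ for a constant $c$.
\end{lemma}

\begin{lemma}\label{spectrum}
The subspace $\{\int f\sol=0\}$ is invariant under $\cL$. On it $\cL\leq0$, and the
kernel is spanned by $x''/x'$. If $b=1$, then $\Lambda\leq\ka/2$.
\end{lemma}

\head{Proof of Theorem \ref{T2}, part 1.} Put $g_c(t)=\log(\om(t)/\ho_{\ka t+c})$. With
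$r=\ka t+c$ and $\rho=\rho(s-r)$, we have $\pl_tg_c=\rho-R$, that is,
\begin{equation}\label{geq}
\pl_tg_c=\Delta_{\om(t)}g_c+\rho\,(1-e^{-g_c})+(\rho-\hat R_r)e^{-g_c}.
\end{equation}
Also $\pl_cg_c=(x''/x')(s-r)$, and both this and $\pl_c^2g_c$ are bounded.

\emph{Step 1: $g_0$ is bounded.} Lemma \ref{upper} gives $g_0\leq C_0$. Suppose that
$n_i=\sup(C_0-g_0(t_i))\to\infty$, so that $t_i\to\infty$, and let
$f_i=(C_0-g_0(t_i))/n_i\in[0,1]$. By (\ref{Rlow}), the Laplacian of $f_i$ with respect
to $\ho_{\ka t_i}$ is $(Re^{g_0}-\hat R)/n_i\geq-C/n_i$. So the Dirichlet energy of
$f_i$ tends to $0$. After dilating at $\ka t_i$, a subsequence converges almost
everywhere to a constant. If the constant is positive, then $e^{g_0(t_i)}\to0$ almost
everywhere and the area of $\om(t_i)$ tends to $0$, which is false. If it is zero, then
$\|f_i\|_2\to0$. Then (\ref{moser}), for the static metric $\ho_{\ka t_i}$, contradicts
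$\sup f_i=1$.

It follows that (\ref{moser}) applies to (\ref{geq}) on every unit time interval, with
uniform constants for bounded $c$. By (\ref{error}) and the last assertion of Lemma
\ref{spectrum}, for each $\delta_2<\delta_0$ we can choose $p>1$ so that the left side
of (\ref{error}) is $O(e^{-\delta_2t})$.

\emph{Step 2: $g_c$ becomes small.} In a coordinate, the flow reads
$\pl_t\log v=v^{-1}(\log v)_{z\bar z}+1$. Let $t_i\to\infty$ and dilate $\om(t_i+t)$ at
$\ka t_i$. By Step 1 the equation is uniformly parabolic on compact subsets of
$\CC^*\times\RR$, so the Krylov--Safonov and Schauder estimates bound all derivatives
there. A subsequence converges, with no loss of area, and by Lemma \ref{liouville}
the limit is some $\om^*_{\ka t+c}$. Thus $\|g_c(t_i)\|_2\to0$, and (\ref{moser}) gives
$\|g_c(t_i+1)\|_\infty\to0$.

\emph{Step 3: decay.} Fix $0<\delta<\delta_1<\delta_2<\delta_0$ and set
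$$
N(T,c)=\|g_c(T)\|_\infty+e^{-\delta_1T}.
$$
We claim that there are $L,C_1,\eps_1>0$ such that, if $N(T,c)\leq\eps_1$, then some
$c'$ satisfies
\begin{equation}\label{step}
|c'-c|\leq C_1N(T,c),\qquad N(T+L,c')\leq e^{-\delta L}N(T,c).
\end{equation}
It suffices to find $L$ and $C_1$ such that every sequence with
$N_i=N(T_i,c_i)\to0$ has a subsequence satisfying (\ref{step}). For such a sequence
$T_i\to\infty$. The $c_i$ are bounded, because $g_c-g_0=-ac$ at $p_k$.

Let $f_i(t)=g_{c_i}(T_i+t)/N_i$. The left side of (\ref{error}) is $o(N_i)$. So by
(\ref{moser}) the $f_i$ are uniformly bounded on bounded time intervals, and on $[0,1]$
the bound does not depend on the sequence. Dilate $f_i(t)$ at $\ka(T_i+t)+c_i$. By
(\ref{geq}) and interior estimates, a subsequence converges smoothly on compact
subsets of $\CC^*\times(0,\infty)$ to a solution of $\pl_tf=\cL f$ with the same bounds.
Since $\int(e^{g_{c_i}}-1)\ho=\chi-\int\ho=o(N_i)$, we have $\int f\sol=0$.

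The eigenfunctions of $\cL$ are bounded and have finite energy. Testing the equation
against their products with $\zeta_n$ shows that $f(t)=e^{(t-1)\cL}f(1)$ for $t\geq1$.
By Lemma \ref{spectrum},
$$
f=\gamma\,\frac{x''}{x'}+f^\perp,\qquad |\gamma|\leq C_1,\qquad
\|f^\perp(t)\|_2\leq C_1e^{-\Lambda t}\quad(t\geq1),
$$
where $C_1$ does not depend on the sequence. Take $c_i'=c_i-\gamma N_i$. The dilates
of $g_{c_i'}(T_i+t)/N_i$ converge boundedly to $f^\perp$. For $L\geq2$, apply the second
estimate in (\ref{moser}) on $[T_i+L-1,T_i+L]$. It gives
$$
N(T_i+L,c_i')\leq\big(C_2e^{-\Lambda L}+e^{-\delta_1L}+o(1)\big)N_i ,
$$
with $C_2$ independent of $L$ and of the sequence. A large $L$ proves the claim.

By Step 2 there are $T,c$ with $N(T,c)\leq\eps_1$. Iterating (\ref{step}) yields numbers
$c^{(n)}$ with $N(T+nL,c^{(n)})\leq\eps_1e^{-\delta nL}$, and they converge to a limit at
the same rate. The first estimate in (\ref{moser}) covers the intermediate times, and
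(\ref{main}) follows. The limit does not depend on $\delta$, again because
$g_c-g_0=-ac$ at $p_k$. \done

\head{Proof of Theorem \ref{T1}.} Condition (\ref{A}) holds. By part 3 of Lemma
\ref{upper}, $u(T)\leq\eps_0$ for some $T$. Apply the result just proved, starting at
time $T$. \done

\head{Proof of Theorem \ref{T2}, part 2.} By Lemma \ref{upper}, $u\leq C$. By the same
lemma and part 1, the solution converges exponentially to the soliton unless
\begin{equation}\label{stay}
\inf_t\int_K\om(t)>0\quad\hbox{for some compact }K\subset X.
\end{equation}
Assume (\ref{stay}), and write $\om_0=\om(0)$ and $\om=e^w\om_0$.

We first bound $w$. Let $G\geq0$ be a Green's function of a smooth conformal metric on
$M$, normalized so that $G=-\log{\rm dist}^2+O(1)$. Let $G[\nu]$ be the potential of a
measure $\nu$. Then
$$
w=G[R\om]-G[R_0\om_0]+\gamma(t)
$$
for a constant $\gamma(t)$, and $G[R_0\om_0]$ is bounded. Let $t_i\to\infty$. By
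(\ref{Rlow}) and $\int R\om=\chi$, we may pass to a subsequence along which $R\om$ and
$R^+\om$ tend weakly to the same measure $\nu\geq0$, $G[R\om]\to G[\nu]$ almost
everywhere, and $\gamma(t_i)$ has a limit in $[-\infty,\infty]$. This limit is not
$+\infty$, by Fatou's lemma. It is not $-\infty$, by (\ref{stay}), $u\leq C$ and bounded
convergence. Fatou's lemma now gives $\int e^{G[\nu]}\om_0<\infty$, and therefore
$\nu(\{p_k\})<a$.

So some disc about $p_k$ has $R^+\om(t_i)$-mass at most $a'<a$ for large $i$. Use the
coordinate $y=1/z$ on a smaller disc. By Jensen's inequality, the integral there of
the $q$-th power of the density of $\om(t_i)$ is at most
$$
C\sup_{y'}\int_{|y|<1}|y|^{(2a-2)q}\,|y-y'|^{-2a'q}\,\om_E .
$$
This is finite for $q>1$ close to $1$. Off the disc, $\om\leq C\Om$. Hence the
$G[\om(t_i)]$ are uniformly bounded. As the original sequence was arbitrary,
$\gamma(t)$ and $G[\om(t)]$ are bounded uniformly in $t$. From
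$\pl_tG[\om]=G[\om]-G[R\om]$ we get $|\int_t^{t+1}w\,d\tau|\leq C$ at every point.
Since $\pl_tw\leq C$, it follows that $|w|\leq C$.

Now consider the functional
$$
E(w)=\int\Big(\frac12|\pl w|^2_{\om_0}+R_0w-e^w\Big)\om_0
$$
on $W^{1,2}(M)$. Its differential is $(R-1)\om$. Along the flow it is bounded below,
and $dE/dt=-\int(\pl_tw)^2\om$. So there are $t_i\to\infty$ such that $\|R-1\|_2\to0$
and $w(t_i)\to w_\infty$ weakly in $W^{1,2}$ and strongly in $L^2$. The metric
$\om_\infty=e^{w_\infty}\om_0$ is a cone metric with $R=1$. For $g=w-w_\infty$ we have
$$
\int|\pl g|^2\om=\int g\,(R\om-\om_\infty),\qquad
E(w)-E(w_\infty)=\frac12\int|\pl g|^2\om+\int g\,\om_\infty .
$$
Taking $t=t_i$ shows that $E(w(t))$ decreases to $E(w_\infty)$. The second identity
then shows that, for large $t$, $g$ is small in $W^{1,2}$ whenever it is small in $L^2$.

By the Moser--Trudinger inequality, $E$ is analytic on the Hilbert space $W^{1,2}$.
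Its Hessian is a compact perturbation of an isomorphism onto the dual space. Under
these conditions the \L ojasiewicz--Simon inequality \cite[Theorem 1]{FM} gives
$\theta\in[\frac12,1)$ such that
$|E(w)-E(w_\infty)|^\theta\leq C\|E'(w)\|_{(W^{1,2})^*}$ near $w_\infty$. The right side
is at most $C\|\pl_tw\|_2$. Unless the flow has become stationary, we obtain
$$
\|\pl_tw\|_2\leq-C\frac d{dt}\big(E(w)-E(w_\infty)\big)^{1-\theta}
$$
as long as $t$ is large and $\|g\|_2$ is small. Integrating from $t_i$, with $i$ large,
shows that $\|g\|_2$ stays small and tends to $0$. Finally
$\pl_tg=\Delta g+1-e^{-g}$, so (\ref{moser}) gives $\|g\|_\infty\to0$. \done

\head{Proof of Corollary \ref{C1}.} On $\{|z|\geq e^{r/4}\}$ we have
$\ho_r=(1+O(e^{-r/4}))\,\om^*_r$. The complement of this set has diameter
$O(e^{-br/4})$, both in $(M,\ho_r)$ and in $(S^2,\om_r^*)$. This gives part 1. Part 2
follows by interpolating between (\ref{main}) and the derivative bounds of Step 2. For
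part 3, note that $e^{br}\ho_r/\Om$ tends to $\lim_{s\to-\infty}e^{-bs}x'(s)>0$ locally
uniformly on $X$. The distances converge because $\Om$ is complete. \done

It remains to prove the three lemmas.

\head{Comparison of concentrations.} The function $u$ is continuous on $X$, tends to
$0$ at $p_k$, and satisfies $dd^c\log u=-R\om$ on $X$ with no point masses. Define
$$
m(A,t)=\sup\Big\{\int_D\om(t)\ :\ D\subset X\hbox{ Borel},\ \Om(D)\leq A\Big\}\leq\chi .
$$
This function is continuous, and concave in $A$. For almost every $\tau>0$, the set
$D_\tau=\{u(t)>\tau\}$ has a smooth boundary which avoids the cone points. We call such
levels regular. For a smooth function $\bar m(A,t)$ with $\bar m_A>0>\bar m_{AA}$, put
$\bar P=-A\bar m_{AA}/\bar m_A$.

\begin{lemma}\label{touch}
Let $A_0,t_0>0$. Suppose that $m\leq\bar m$ for $(A,t)$ near $(A_0,t_0)$ with
$t\leq t_0$, with equality at $(A_0,t_0)$. Let $\tau_0=\bar m_A(A_0,t_0)$. Then, at time
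$t_0$, $\Om(D_\tau)\to A_0$ as $\tau\to\tau_0$. If
$\liminf_{\tau\to\tau_0}I(D_\tau)\geq\ell>0$ along regular levels, then
$$
\bar m_t-\bar m+\ell\bar P\leq0\quad\hbox{at }(A_0,t_0).
$$
The same holds on $U$, with $\Om'$ and $u'=\om/\Om'$ in place of $\Om$ and $u$, provided
$\tau_0>\sup_{\pl U}u'(t_0)$.
\end{lemma}

\emph{Proof.} At time $t_0$, let $A(\tau)=\Om(D_\tau)$ and
$$
J(\tau)=\int(u-\tau)_+\Om=\max_A\,(m(A)-\tau A).
$$
The maximum is attained exactly for $\Om\{u>\tau\}\leq A\leq\Om\{u\geq\tau\}$. As $m$ is
concave and $\bar m$ is strictly concave, $A_0$ is the only maximizer for $\tau_0$. So
$\{u=\tau_0\}$ is a null set and $A(\tau)\to A_0$. For $\tau$ near $\tau_0$, the
inequality $m\leq\bar m$ therefore gives
$$
J(\tau)\leq J(\tau_0)-A_0(\tau-\tau_0)+\frac{1+o(1)}{2|\bar m_{AA}|}(\tau-\tau_0)^2 .
$$
The function $F(\tau)=\int_{D_\tau}R\om$ is continuous at $\tau_0$. For almost every
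$\tau$,
$$
F(\tau)=\frac1{4\pi\tau}\int_{\pl D_\tau}|\nabla u|,\qquad
-A'(\tau)\geq\int_{\pl D_\tau}|\nabla u|^{-1},
$$
so that $-\tau FA'\geq I(D_\tau)A$ by the Cauchy--Schwarz inequality. Now $J'=-A$, and
the singular part of $J''$ is nonnegative. Comparing with the upper bound for $J$ gives
$\tau_0F(\tau_0)\geq\ell A_0|\bar m_{AA}|$, that is, $F(\tau_0)\geq\ell\bar P$.

For the fixed set $D=\{u(t_0)>\tau_0\}$ we have $\int_D\om(t)\leq\bar m(A_0,t)$ when
$t\leq t_0$, with equality at $t_0$. Hence
$\bar m_t\leq\int_D(1-R)\om=\bar m-F(\tau_0)$. On $U$, the extra condition keeps the sets
$D_\tau$ away from $\pl U$, and the proof is unchanged. \done

\begin{lemma}\label{football}
Let $\lambda,\ell,B>0$, and let $\xi(t)$ be an affine function with
$\max(\xi',0)<2\ell/\lambda-1$. Suppose that, for $t_1\leq t\leq t_2$,
\begin{enumerate}
\item[(i)] $u(t_1)\leq\lambda e^{-\xi(t_1)}/(1+B)$;
\item[(ii)] $m(Be^{\xi(t)},t)\leq\lambda B/(1+B)$;
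\item[(iii)] $I(D_\tau)\geq\ell$ for the regular levels
$\tau>\lambda(1+B)^{-2}e^{-\xi(t)}$ with $\Om(D_\tau)<Be^{\xi(t)}$.
\end{enumerate}
Then $u(t)\leq\lambda e^{-\xi(t)}$ on $[t_1,t_2]$. The same holds on $U$, provided
$u'\leq\lambda(1+B)^{-2}e^{-\xi(t)}$ on $\pl U$.
\end{lemma}

\emph{Proof.} For $\eps>0$, let $\bar m=\lambda A/(A+e^\xi)+\eps e^t$ on
$0\leq A\leq Be^{\xi}$. Then $m<\bar m$ on the parabolic boundary of this region. Inside
it, $\bar m_A>\lambda(1+B)^{-2}e^{-\xi}$ and
$$
\bar m_t-\bar m+\ell\bar P=\frac A{A+e^\xi}
\Big(2\ell-\lambda-\frac{\lambda\xi'e^\xi}{A+e^\xi}\Big)>0 .
$$
By Lemma \ref{touch} there is no first contact. Let $\eps\to0$, divide by $A$, and let
$A\to0$. \done

\head{Proof of Lemma \ref{upper}, parts 2 and 3.} For part 2, choose $\lambda,\ell$ with
$$
\chi<\lambda<2\ell<2\min(b,\alpha_1,\dots,\alpha_{k-1}),
$$
and choose $B$ with $\lambda B/(1+B)=\chi$. Then (ii) is automatic. If $\xi$ is a very
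negative constant, then (i) holds with $t_1=0$, and (iii) holds by (I1). So $u\leq C$.

Next fix $L>0$, and take $\xi=\xi_0+\gamma(t-t_i)$ on $[t_i,t_i+L]$, where
$0<\gamma<2\ell/\lambda-1$. Since $u\leq C$, we can choose $\xi_0$, independent of $i$
and $L$, so that (i) holds. The levels in (iii) exceed some $\tau_L>0$ independent of
$i$. With $K$ as in (I1), (\ref{Rlow}) gives
$$
\Om(D_\tau\cap K)\leq\tau_L^{-1}e^{CL}\int_K\om(t_i)\to0 .
$$
So (iii) holds for large $i$, and $u(t_i+L)\leq\lambda e^{-\xi_0-\gamma L}$. As $L$ is
arbitrary, part 2 follows.

For part 3, Huber's inequality gives $I\geq\ell:=1-\sum_{j<k}\max(\beta_j,0)$ for all
sets, and $2\ell-\chi=\beta_k-\sum_{j<k}|\beta_j|>0$. Choose $\lambda\in(\chi,2\ell)$,
and $B,\gamma$ as above. Lemma \ref{football} then applies for all time with
$\xi=\xi_0+\gamma t$. \done

\head{Proof of Lemma \ref{upper}, part 1.} By (\ref{model}) it suffices to show that
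$u\leq Ce^{-b\ka t}$ on $X$ and $u'\leq Ce^{a\ka t}$ on $U$. We prove these in this order,
by one construction with the following data:
$$
\begin{array}{lllll}
\hbox{on }X:&\ell=b,&\sigma=b\ka,&q=a/b,&V(y)=b+x(y/b);\\[2pt]
\hbox{on }U:&\ell=a,&\sigma=-a\ka,&q=b/a,&V(y)=a-x(-y/a).
\end{array}
$$
On $X$ let $\ell_0$ be as in (I2), and on $U$ let $\ell_0=a$. In both cases $V$ increases
from $0$ to $\chi$, and $V''/V'$ decreases from $1$ to $-q$. By (\ref{ode}), the positive
bounded function $P=1-V''/V'$ satisfies
\begin{equation}\label{wave}
\ell P=V+\sigma V' .
\end{equation}
Also $V\asymp V'\asymp P\asymp e^y$ for $y\leq0$, and $\chi-V\asymp V'\asymp e^{-qy}$ for
$y\geq0$.

\emph{The barrier.} Let $Q(y)=\sqrt{1+y^2}$. For constants $\eps,\Gamma>0$,
$0<\eta_0\leq\frac12$, $0<\gamma\leq1$ and $\xi_0$, to be chosen in this order, set
$$
\eta=\eta_0e^{-\gamma t},\qquad \xi=\xi_0+\sigma t-\Gamma\int_0^t\eta,\qquad
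y=\log A-\xi,\qquad Y=y+\eta Q(y),
$$
$$
\bar m(A,t)=V(Y)+\eps\eta .
$$
Below, $V$ and $P$ are evaluated at $Y$, and $Q$ at $y$. Differentiation gives
$$
\bar P=P+\eta Z,\qquad Z=-Q'\,\frac{V''}{V'}-\frac{Q''}{1+\eta Q'} .
$$
For $\ell'\in[\ell_0,\ell]$, (\ref{wave}) then gives
$$
\bar m_t-\bar m+\ell'\bar P=-(\ell-\ell')P+
\eta\Big\{V'\big[\Gamma(1+\eta Q')-\sigma Q'-\gamma Q\big]+\ell'Z-\eps(1+\gamma)\Big\}.
$$
Uniformly in $\eta\leq\frac12$, the function $Z$ is bounded, $Z\to1$ as $y\to-\infty$,
$Z\to q$ as $y\to\infty$, and $V'Q\to0$ as $|y|\to\infty$. Take
$\eps=\ell_0\min(1,q)/5$. Then there is $y_0$ such that, for $|y|\geq y_0$ and any
$\Gamma>0$, we have $Z>0$ and the expression in braces is at least $2\eps$. For
$|y|\leq y_0$, $V'$ has a positive lower bound, so the expression in braces is at least
$2\eps$ there too once $\Gamma$ is large. Now fix $\eta_0$ so small that $\bar P>0$
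everywhere and $\Gamma\eta_0\leq|\sigma|/2$. For all choices of $\gamma$ and $\xi_0$, we
have $\bar m_A>0>\bar m_{AA}$ and
\begin{equation}\label{super}
\bar m_t-\bar m+\ell'\bar P\geq2\eps\eta-(\ell-\ell')P .
\end{equation}

On a bounded time interval, $m<\bar m$ for small $A$ because $\bar m\geq\eps\eta$, and for
large $A$ because $\bar m>\chi$. At $t=0$ we have $\bar m>\chi$ for $A\geq C_1e^{\xi_0}$,
with $C_1$ independent of $\xi_0$. So $m<\bar m$ at $t=0$ provided
\begin{equation}\label{init}
C_1e^{\xi_0}\sup u(0)<\eps\eta_0 ,
\end{equation}
with $u'$ in place of $u$ on $U$. It remains to exclude a first contact.

\emph{The estimate on $X$.} By (I2), Lemma \ref{touch} applies at a contact point with
the constant $\ell'=\max(\ell_0,b-CA^{-1/4})$. For $y\leq0$ we have $Y\leq(y+1)/2$, so
$P\leq Ce^{y/4}$ for all $y$. Hence
$$
(\ell-\ell')P\leq Ce^{-(y+\xi)/4}e^{y/4}\leq Ce^{-\xi_0/4}e^{-\sigma t/8}.
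$$
Choose $\gamma\leq\sigma/8$, and then $\xi_0$ so large that the right side of
(\ref{super}) is positive. Choose $\eps_0$ so that $u(0)\leq\eps_0$ implies (\ref{init}).
None of these choices depends on the solution. By Lemma \ref{touch}, $m<\bar m$ for all
time. Since $\xi=\sigma t+O(1)$, we conclude that
\begin{equation}\label{thin}
m(e^{\sigma t-n},t)\leq Ce^{-n/2}+Ce^{-\gamma t}\qquad(n\geq0).
\end{equation}
Now apply Lemma \ref{football} with the isoperimetric constant $\ell_0$, with $B=1$, with
the affine function $\sigma t-n$, and with $\lambda$ so small that
$|\sigma|<2\ell_0/\lambda-1$. By (\ref{thin}), (ii) holds on $[t_1,\infty)$ if $t_1$ and
$n$ are large. Increasing $n$ gives (i). Thus $u\leq Ce^{-b\ka t}$.

\emph{The estimate on $U$.} We now know that $u'\leq C_2$ on $\pl U$ for all time. At a
contact point $\bar m\leq\chi$, so $\eps\eta\leq\chi-V(Y)\leq Ce^{-qY}$. Since $Y\geq y$
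and $\xi\leq\xi_0-a\ka t$, the level there satisfies
$$
\bar m_A\geq\tfrac12V'(Y)e^{-Y}e^{-\xi}\geq C^{-1}\eta^{(1+q)/q}\,e^{-\xi_0+a\ka t}.
$$
Choose $\gamma\leq a\ka q/(1+q)$. Then choose $\xi_0$ so negative that the right side
exceeds $C_2$ and (\ref{init}) holds. Lemma \ref{touch} now applies with $\ell'=\ell=a$,
and it contradicts (\ref{super}). So (\ref{thin}) holds on $U$. Apply Lemma
\ref{football} as before, with $n$ large enough for its condition on $\pl U$. This gives
$u'\leq Ce^{a\ka t}$. \done

\head{A Poincar\'e inequality.} Let $\om=v\,\om_E\asymp\sol$ be a smooth metric of area
$\chi$ on $\CC^*$. Its density on the sphere lies in $L^q$ for some $q>1$, so
$$
\phi(z)=\int\log\frac{|z-w|^2}{|1-w|^2}\,\om(w)=\chi\log(1+|z|^2)+O(1).
$$
Let $\Phi=\phi+(1-b)\log|z|^2+{\rm const}$, where the constant makes
$\mu=e^{-\Phi}\om_E$ a probability measure, and write $\mu=e^h\om$. Then
$\Phi_{z\bar z}=v$ on $\CC^*$, and $h$ is bounded with $\Delta h=R-1$. For $\sol$ we have
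$h=\ka x+{\rm const}$.

\begin{lemma}\label{poincare}
Let $f$ be real, bounded and smooth on $\CC^*$, with $\int f\,d\mu=0$. Then
$$
\int f^2d\mu\leq\int|\pl f|^2d\mu .
$$
If equality holds and $f\neq0$, then $f_{\bar z}=\ka'(z-z_0)v$ with $\ka'$ real, and
$\om$ is invariant under the rotations about $z_0$. If $b<1$, then $z_0=0$.
\end{lemma}

\emph{Proof.} We may assume that the right side is finite. For
$W\in C_c^\infty(\CC^*)$ put $TW=-e^\Phi(e^{-\Phi}W)_z$. This is the formal adjoint of
$\pl_{\bar z}$ in $L^2(\mu)$, and integration by parts gives
$$
\int|TW|^2d\mu=\int\big(|W_{\bar z}|^2+v|W|^2\big)d\mu .
$$
The orthogonal complement of the range of $T$ consists of the holomorphic functions on
$\CC^*$ which lie in $L^2(\mu)$. These are constant, because $a,b\leq1$. So $TW_n\to f$
for some sequence $W_n$. By the identity, $W_n$ converges to a function $W$, and
$$
\int\big(|W_{\bar z}|^2+v|W|^2\big)d\mu=\int f^2d\mu=\int f_{\bar z}\overline W\,d\mu
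\leq\Big(\int|\pl f|^2d\mu\Big)^{1/2}\Big(\int v|W|^2d\mu\Big)^{1/2}.
$$
This proves the inequality.

In the case of equality, $W$ is holomorphic and $f_{\bar z}=vW$. Since
$\int v|W|^2d\mu<\infty$, the field $W\pl_z$ extends holomorphically to the sphere. The
M\"obius flow $\dot z=iW$ is Hamiltonian on $\CC^*$, with Hamiltonian a multiple of $f$,
so it preserves the measure $\om$. It therefore fixes the points where the density of
$\om$ on the sphere is unbounded: $\infty$, and also $0$ if $b<1$. A nontrivial affine
flow which preserves a finite area form consists of rotations. \done

\head{Proof of Lemma \ref{liouville}.} Let $H(\om)=\int h\,d\mu$. We first determine the
metrics $\om$ for which $f=h-H$ gives equality in Lemma \ref{poincare}. If $h$ were
constant, then $v=Ce^{-\Phi}$, and
$$
0=\int(zv)_z\,\om_E=b\chi-\iint\frac z{z-w}\,\om(z)\,\om(w)=b\chi-\frac{\chi^2}2 .
$$
Here we symmetrized in $z$ and $w$; the double integral converges absolutely because
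$v\leq C|z|^{-2}$. This contradicts $a<b$. So $\om$ is rotationally symmetric about some
$z_0$. Center the coordinate there. Then $\tilde x=\Phi_s-1$ increases from $-b$ to $a$,
and $v=\tilde x'e^{-s}$. The equation $h_{\bar z}=\ka'zv$ becomes
$\tilde x''/\tilde x'=-\tilde x-\ka'\tilde x'$, that is,
$$
(e^{\ka'\tilde x}\tilde x')'=-\tilde xe^{\ka'\tilde x}\tilde x'.
$$
Since $\tilde x'\to0$ at both ends, integration gives $\ka'=\ka$ and
$\tilde x'=\Theta(\tilde x)$. So $\om$ is some $\om_r^*$, translated by $z_0$ if $b=1$.
In particular $H(\om)=H(\sol)$.

Now let $\om(t)$ be as in Lemma \ref{liouville}. Since $\pl_t\om=-dd^ch$, the function
$\phi(t)-\phi(0)+\int_0^th\,d\tau$ is bounded and harmonic on $\CC^*$, hence constant in
$z$. The normalization of $\mu$ then gives $\pl_t\Phi=H-h$, and so
$\pl_th=\Delta h+h-H$. Therefore
$$
\frac d{dt}\int\zeta_nh\,d\mu=\int e^hdd^c\zeta_n
-\int\zeta_n\big(|\pl h|^2-(h-H)(1+h)\big)d\mu .
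$$
Integrate in time and let $n\to\infty$. For $t_1<t_2$ we obtain
\begin{equation}\label{H}
H(t_1)-H(t_2)=\int_{t_1}^{t_2}\!\!\int\big(|\pl h|^2-(h-H)^2\big)d\mu\,dt\geq0 .
\end{equation}

The functional $H$ is invariant under dilations. On a family of metrics uniformly
equivalent to $\sol$, it is bounded, and it is continuous under $C^\infty_{loc}$
convergence. Let $t_i\to\pm\infty$ and dilate $\om(t_i+t)$ at $\ka t_i$. By interior
estimates, a subsequence converges to a flow which satisfies the same hypotheses and has
$H\equiv H(\pm\infty)$. By (\ref{H}) and the first paragraph, $H(\pm\infty)=H(\sol)$. So
$H$ is constant along $\om(t)$ itself.

It follows that almost every slice, and by continuity every slice, is $\om^*_{r(t)}$
translated by some $z_0(t)$. On this finite-dimensional family, (\ref{flow}) reads
$r'=\ka$, $z_0'=0$. As $t\to-\infty$, the area of $\om(t)$ concentrates at $z_0$ and that
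of $\om^*_{\ka t}$ concentrates at $0$. Hence $z_0=0$. \done

\head{Proof of Lemma \ref{spectrum}.} The evolution equation of the curvature of
$\om^*_{\ka t}$ says that $\cL\rho=\rho$. Since $\rho=Ce^{-\ka x}$, the orthogonal
complement of $\rho$ is $\{\int f\sol=0\}$, which is thus invariant. Also $\cL1=\rho$, so
$x''/x'=(\rho-1)/\ka$ lies in the kernel.

Let $\cL f=\nu f$, with $f\neq0$ real and $\int f\sol=0$. Then $f$ is bounded, so there is
a bounded $\varphi$ with $\Delta\varphi=f$ and $\int\varphi\,d\mu=0$. Interior estimates
on the cylinder $\CC^*$ show that $\pl_s\varphi$ is bounded. By (\ref{ode}),
$$
\Delta(\Delta+\ka\pl_s+1)=\cL\,\Delta .
$$
So $(\Delta+\ka\pl_s+1-\nu)\varphi$ is bounded and harmonic, hence constant. Multiplying
by $\varphi$ and integrating gives
$$
\int|\pl\varphi|^2d\mu=(1-\nu)\int\varphi^2d\mu .
$$
By Lemma \ref{poincare}, $\nu\leq0$. If $\nu=0$, we are in the case of equality, with
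$z_0=0$ because $\sol$ has only one center of rotation in $\CC$. Then $\varphi$ is a
multiple of $x$, and $f$ is a multiple of $\Delta x=x''/x'$.

Finally let $b=1$, and write $\sol=v\,\om_E$. The translates of $\om^*_{\ka t}$ also solve
(\ref{flow}). Differentiating in the translation parameter shows that
$f=\pl\log v/\pl({\rm Re}\,z)$ satisfies $\cL f=-\frac\ka2f$. This function is bounded and
has finite energy, so $\Lambda\leq\ka/2$. \done

\end{document}
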